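# Dynamic phase diagram of the Number Partitioning Problem on both sides of the horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamic phase diagram of the spin model associated with the Number Partitioning Problem, for Metropolis moves that flip up to a fixed fraction $\kappa<1/2$ of the $N$ spins. The results are proved for the microscopic model, in a typical sample, at every temperature $0<T<T_g$. Let $H$ be the binary entropy of $\kappa$. On exponential time scales shorter than $e^{NH}$, the system ages like the Barrat–Mézard model with partial decorrelation, and we obtain its correlation function in closed form. On longer scales it follows the arcsine law of Bouchaud's trap model with index $T/T_g$, for every $\kappa$ and on both sides of $T_g/2$. Aging ends at the relaxation time $\exp\{N[\beta\ln2-(\beta-1)H]+o(N)\}$, where $\beta=T_g/T$.

## I. Introduction

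A glass can be slow because it must climb barriers, or because downhill moves have become rare. Bouchaud's trap model (BTM) [1] isolates the first, activated, mechanism. The Barrat–Mézard model (BMM) [2] isolates the second, entropic, one. Adding a threshold to the BMM produces a crossover between them [3].

Deriving such models from microscopic dynamics is harder. For the Random Energy Model with Metropolis rates, Černý and Wassmer proved convergence of the clock process [4] and Gayrard proved aging [5]; see [6] for recent simulations. These proofs use the independence of the energies. In the Number Partitioning Problem (NPP), all $2^N$ energies are built from only $N$ random numbers. Finitely many low levels are asymptotically independent [7], but this does not control an exponentially long trajectory.

Junier and Kurchan [8] argued that single-spin-flip dynamics of the NPP realizes the BTM. Junier and Bertin [9] allowed $K$ spins to flip at once. From scaling arguments and simulations, they proposed a mapping onto a BMM with slowly decorrelating observables, valid above a horizon energy. They expected activated dynamics below the horizon, but did not study that regime. Sollich [10] took their effective model as his starting point. He solved it at $T=0$, and at $T>0$ he found its exponents and its slow-decorrelation limit.

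Here we treat the spin model itself, with $K/N$ fixed. We prove the entropic mapping and give its aging function at all temperatures. We then locate the horizon, prove activated aging beyond it, and compute the exponential rate of the relaxation time.

Section II defines the model and states the result. Section III collects the properties of phase space on which it rests. Sections IV and V treat the entropic and activated regimes, and Sect. VI compares the result with earlier predictions. The statements of Sect. III are proved in the Appendix.

## II. Spin model and phase diagram

### A. Model

Let $a_1,\dots,a_N$ be independent and uniform on $[0,1]$. For $s\in\{\pm1\}^N$, set
$$X(s)=\sum_i a_is_i,\qquad x(s)=|X(s)|,\qquad E(s)=T_g\ln x(s).$$
Fix $0<T<T_g$, and write $\mu=T/T_g$ and $\beta=1/\mu>1$. The Boltzmann weight is $\pi(s)=x(s)^{-\beta}$. We abbreviate $x(s),x(s')$ to $x,x'$.

Fix $0<\kappa<1/2$, and let $K=\lfloor\kappa N\rfloor$ and $b=1-2\kappa$. Two distinct configurations are neighbors if they differ in at most $K$ spins. The number of neighbors is
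$$M=e^{NH+o(N)},\qquad H=-\kappa\ln\kappa-(1-\kappa)\ln(1-\kappa).$$
Let $Q(s,s')=1/M$ for neighbors and $0$ otherwise. The system starts from a uniform configuration and jumps at rate $Q(s,s')\min\{1,(x/x')^\beta\}$. This is the rule of Sect. II of [9], in continuous time. Its generator is $L$ and its Dirichlet form is
$$\mathcal E(f)=\tfrac12\sum_{s,s'}Q(s,s')\max(x,x')^{-\beta}\,[f(s)-f(s')]^2 .$$

Let $q(s,s')=N^{-1}\sum_is_is'_i$. Since $s$ and $-s$ describe the same partition, we study
$$C(t_w,t_w+t)=\big\langle\,|q(s(t_w),s(t_w+t))|\,\big\rangle .$$
Brackets denote thermal averages in a fixed sample, and $\mathbb E$ denotes the disorder average.

### B. Main result

Define $\theta_{\rm eq}=\beta\ln2-(\beta-1)H$. Let $\alpha\in(0,1)$ be the positive root of
$$\alpha^2+(\beta-2)\alpha=2\kappa(\beta-1).\tag{1}$$

**Theorem.** *Let $t_w=e^{\theta N}$ and $t=ut_w$, with $\theta,u>0$ fixed. The following limits hold in probability as $N\to\infty$.*

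*(a) If $\theta<H$, then $E(s(t_w))/N\to-T_g\theta$ and*
$$C(t_w,t_w+t)\to\frac{\Gamma(\alpha+\beta-1)}{\Gamma(\alpha)\Gamma(\beta-1)}\int_0^1 v^{\beta-2}(1-v)^{\alpha-1}\Big(1+\frac uv\Big)^{-\alpha}dv.\tag{2}$$

*(b) If $H<\theta<\theta_{\rm eq}$, then $E(s(t_w))/N\to-T_gH-T(\theta-H)$ and*
$$C(t_w,t_w+t)\to\frac{\sin\pi\mu}{\pi}\int_0^{1/(1+u)}v^{\mu-1}(1-v)^{-\mu}\,dv.\tag{3}$$

*(c) The inverse spectral gap satisfies $N^{-1}\ln t_{\rm rel}\to\theta_{\rm eq}$. If $\theta>\theta_{\rm eq}$, the total variation distance between the law of $s(t_w)$ and the Gibbs measure tends to zero.*

## III. Structure of phase space

The horizon lies at $x\approx1/M$, where a configuration ceases to have lower neighbors. Fix a small $\varepsilon>0$ and set
$$\delta=e^{\varepsilon N}/M .$$
The abbreviation "w.h.p." means with disorder probability tending to one. Constants $C,c>0$ may depend on fixed parameters, but not on $N$ or on the configuration.

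We write $f\lesssim g$ if $f\le e^{C\varepsilon N}g$ for large $N$, with $C$ depending only on $\kappa$ and $\beta$. We write $f\simeq g$ if both $f\lesssim g$ and $g\lesssim f$.

### A. Above the horizon

The first property is that *every* configuration sees a flat density of neighbors down to the scale $\delta$. Let $\Sigma^2=\frac43\kappa(1-\kappa)N$ and $\rho=(2\pi\Sigma^2)^{-1/2}$.

**Proposition 1.** *Fix $A,\eta>0$. W.h.p. the following hold simultaneously for all $s$ and $s^0$.*

*(i) If $x\le A\sqrt N$ and $\delta\le y\le N^{1/4}$, then, uniformly,*
$$Q(s,x'\le y)=2\rho y\,\big[e^{-b^2x^2/2\Sigma^2}+o(1)\big].$$

*(ii) For $y\ge\delta$, $Q(s,x'\le y)\le C\rho y$.*

*(iii) For $y\ge\delta$, $Q\big(s;\ x'\le y,\ |q(s^0,s')-b\,q(s^0,s)|>\eta\big)\le e^{-cN}y$.*

*Parts (i) and (ii) also hold for the kernel $Q_k$ that flips exactly $k$ spins, if $k/N\to\kappa_0\in(0,1/2)$, with $\kappa_0$ and $\binom Nk$ in place of $\kappa$ and $M$.*

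The second property is that the region above the horizon has no bottleneck. Let $\pi_\delta=\max(x,\delta)^{-\beta}$, and define $\mathcal E_\delta$ like $\mathcal E$, with $\max(x,x',\delta)$ in place of $\max(x,x')$.

**Proposition 2.** *W.h.p., every function $f$, with $\pi_\delta$-weighted mean $\bar f$, satisfies*
$$\sum_s\pi_\delta\,(f-\bar f)^2\le M\,\mathcal E_\delta(f).\tag{4}$$

Very high states are controlled by a drift. By symmetry, $QX^2=b_NX^2+(1-b_N)\sum_ia_i^2$, where $b_N\to b^2$. Downhill moves are always accepted, so
$$LX^2\le QX^2-X^2\le(1-b_N)(N-X^2).\tag{5}$$
In particular, $Q(s,x'\le x)\ge c$ when $x>2\sqrt N$.

**Lemma 3.** *Let $\nu_t$ be the law of $s(t)$, and fix $\beta'\in(0,\beta-1)$ with $\beta'\ne1$. W.h.p., for $1\le t\le1/\delta$,*
$$2^N\sum_s\nu_t^2/\pi\ \le\ \langle x(s(t))^\beta\rangle\ \le\ N^Ct^{-\beta'} .$$

### B. Below the horizon

**Lemma 4.** *(i) For a given sequence $y$ with $2^{-N}e^{\varepsilon N}\le y\le\delta$, w.h.p. $c\rho2^Ny\le\#\{x\le y\}\le C\rho2^Ny$.*

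*(ii) W.h.p., every connected component of $\{x\le e^{-\varepsilon N}/M\}$ has at most $C$ elements, and its indicator $f$ satisfies $\mathcal E(f)\lesssim M^{\beta-1}$.*

The last property separates the depth of a trap from its surroundings. For $1/\Delta$ an integer, let $a^c_i=\Delta\lfloor a_i/\Delta\rfloor$ be the coarse part of $a_i$.

**Lemma 5.** *Let $\psi_s$ be functions on $\mathbb R$ that depend on the disorder only through $a^c$. Suppose that $\int\psi_s=0$ and $|\psi_s|\le\bar\psi$, where $\bar\psi$ is deterministic and supported in $[-z,z]$, with $z\le\Delta$. Then*
$$\mathbb E\Big(\sum_s\psi_s(X(s))\Big)^2\le C\Big[2^N\|\bar\psi\|_2^2+\big(N2^N+4^Nz/\Delta\big)\|\bar\psi\|_1^2\Big].$$

## IV. Entropic regime

Let $\theta<H$, take $\varepsilon<H-\theta$, and set $z(s)=2\rho t_wx(s)/(1-\mu)$.

By Proposition 1, the measures $t_wQ(s,z'\in\cdot)$ converge to $(1-\mu)\,dz'$ on bounded intervals, uniformly over $x(s)\le1$. For all $s$, we also have $t_wQ(s,z'\le y)\le Cy+o(1)$. The limiting generator is therefore
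$$\mathcal Lf(z)=(1-\mu)\int_0^\infty\min\{1,(z/z')^\beta\}\,[f(z')-f(z)]\,dz' .$$
This is the BMM. From $z$ it jumps at rate $z$ to $zU$, where $U$ has density $(1-\mu)\min(1,v^{-\beta})$.

### A. Distribution of the energy

Let $\mathsf e$ be a unit exponential variable, and let $V\ge1$ be independent of it, with ${\rm Prob}(V>v)=v^{1-\beta}$. We show that
$$z(s(t_w))\Rightarrow Z:=\mathsf e\,V.\tag{6}$$

Take $F$ smooth and compactly supported in $(0,\infty)$, and let $\bar F(y)=\langle F(yV)\rangle$. Then $F=\bar F-y\bar F'/(\beta-1)$. Define
$$F_\tau(z)=\int_0^z\bar F'(y)e^{-y\tau}dy-\frac{z\bar F'(z)}{\beta-1}\,e^{-z\tau}.$$
This is a continuous version of Liu's eigenfunction expansion for the independence sampler [11]. We have $F_0=F$ and
$$\int_z^\infty y^{-\beta}F_\tau\,dy=\frac{z^{1-\beta}}{\beta-1}\int_0^z\bar F'(y)e^{-y\tau}dy .$$
Substituting this into $\mathcal L$ gives $\partial_\tau F_\tau=\mathcal LF_\tau$. Moreover, $F_\tau$ is constant to the right of the support of $F$, and $F_1(\infty)=\langle F(Z)\rangle$.

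Dynkin's formula gives
$$\langle F(z(s(t_w)))\rangle-\langle F_1(z(s(0)))\rangle=\int_0^1\big\langle(t_wL-\mathcal L)F_{1-\tau}\,(s(\tau t_w))\big\rangle\,d\tau .$$
As functions of $z'$, the expressions $\min\{1,(z/z')^\beta\}[F_\tau(z')-F_\tau(z)]$ are bounded by $C\min(1,z'^{-\beta})$. They are also equicontinuous on compact subsets of $(0,\infty)$, uniformly in $z$ and $\tau$.

Hence $(t_wL-\mathcal L)F_{1-\tau}$ is bounded on all configurations and tends uniformly to zero on $\{x\le1\}$. By Lemma 3, the fraction of time spent at $x>1$ vanishes. Since $z(s(0))\to\infty$ in probability, (6) follows, and with it the energy limit in (a).

### B. Decay of the overlap

Let $J$ be the number of jumps in $[t_w,t_w+t]$. It may be exponentially large when $T>T_g/2$. We show that nevertheless
$$q(s(t_w),s(t_w+t))-b^J\to0\quad\text{in probability}.\tag{7}$$

Fix $\eta$, $J_0$ and $A$. Put $y=A/(\rho t_w)$ and $\varphi=\min(1,y/x)$. Call a jump atypical if it satisfies the overlap condition in Proposition 1(iii), with $s^0=s(t_w)$.

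Integrating parts (ii) and (iii) of that proposition gives $Q\varphi\le CNy$, of which atypical moves contribute at most $CNe^{-cN}y$. By part (i) and (5), the jump rate from any state with $x\ge\delta$ is at least $cx/N$. By induction, the probability of reaching $\{x\le y\}$ within $j$ jumps is at most $(CN^2)^j\varphi$.

Consider the atypical jumps in the interval that are followed, within $J_0$ jumps, by a visit to $\{x\le y\}$. Their mean number is at most $t\,y\,N^Ce^{-cN}$, which tends to zero.

By (6), applied at time $t_w+t$, the final state lies in $\{x\le y\}$ with probability close to one when $A$ is large. Thus the last $\min(J,J_0)$ jumps are typical, which gives $|q-b^J|\le J_0\eta+2b^{J_0}$. This proves (7).

### C. Scaling function

Any fixed number of jumps after $t_w$, together with their waiting times, converge to those of the BMM started from $Z$. Hence $C\to\langle\phi(uZ)\rangle$. Here $\phi(z)$ is the mean of $b^J$ over a time $z$, for the BMM started from $1$, with $b^\infty=0$. Conditioning on the first jump gives
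$$\phi(z)=e^{-z}+b\int_0^ze^{-(z-v)}\langle\phi(vU)\rangle\,dv ,\tag{8}$$
which is the equation derived in [10]. The right side is a contraction in the supremum norm, so the bounded solution is unique.

By (1),
$$1-b\langle U^{-\sigma}\rangle=\frac{(\alpha-\sigma)(\sigma+\alpha+\beta-2)}{(1-\sigma)(\beta-1+\sigma)} .$$
The function
$$\mathcal M(\sigma)=\frac{\Gamma(1+\sigma)\,\Gamma(\alpha-\sigma)\,\Gamma(\beta+\sigma)\,\Gamma(\alpha+\beta-1)}{\Gamma(1-\sigma)\,\Gamma(\alpha)\,\Gamma(\beta)\,\Gamma(\alpha+\beta-1+\sigma)}$$
is analytic for $-1<\operatorname{Re}\sigma<\alpha$ and decays exponentially along vertical lines. It satisfies $\mathcal M(0)=1$ and $\sigma\mathcal M(\sigma-1)=(1-b\langle U^{-\sigma}\rangle)\mathcal M(\sigma)$. Set
$$\phi(z)=\frac1{2\pi i}\int_{\operatorname{Re}\sigma=\alpha/2}z^{-\sigma}\mathcal M(\sigma)\,\frac{d\sigma}\sigma .$$
Shifting the contour to the left shows that $\phi(0+)=1$ and $\phi'(z)=-\phi(z)+b\langle\phi(zU)\rangle$. Also $\phi(\infty)=0$. So this is the bounded solution of (8).

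Finally, $\langle Z^{-\sigma}\rangle=\Gamma(1-\sigma)(\beta-1)/(\beta-1+\sigma)$, and therefore
$$\mathcal M(\sigma)\langle Z^{-\sigma}\rangle=\frac{\Gamma(1+\sigma)\Gamma(\alpha-\sigma)}{\Gamma(\alpha)}\cdot\frac{\Gamma(\beta-1+\sigma)\Gamma(\alpha+\beta-1)}{\Gamma(\beta-1)\Gamma(\alpha+\beta-1+\sigma)} .$$
The first factor is the $\sigma$-th moment of a variable with tail $(1+u)^{-\alpha}$. The second is that of a Beta$(\beta-1,\alpha)$ variable. Thus $\langle\phi(uZ)\rangle$ is the tail of their independent product, which is (2).

## V. Activated regime and equilibration

Let $H<\theta<\theta_{\rm eq}$, and define the typical trap depth $x_*$ by $t_wx_*^\beta=M^{1-\beta}$. Then
$$Mx_*=e^{-\mu(\theta-H)N+o(N)},\qquad 2^Nx_*=e^{\mu(\theta_{\rm eq}-\theta)N+o(N)} .$$
States of this depth lie far below the horizon, but they are exponentially numerous.

Fix $\eta>0$. Choose $g>0$ smaller than one twentieth of each of $\mu(\theta-H)$, $\mu(\theta_{\rm eq}-\theta)$, $\ln2-H$ and $\eta^2$. Then choose $\varepsilon$ much smaller than $g$ and $(\beta-1)g$. Set
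$$\Lambda=e^{gN},\qquad x_1=\Lambda x_*,\qquad x_2=\Lambda^7x_*,\qquad\ell=\Lambda^2M .$$
In subsections A–D we identify $s$ with $-s$.

The traps are the elements of $\mathcal T=\{x\le x_1\}$. Let $\mathcal P$ be the set of states below $x_2$ that have a neighbor below $x_2$. The values of $X$ at one or two distinct partitions have density at most one. Markov's inequality thus gives, w.h.p.,
$$|\mathcal T|\lesssim2^Nx_1,\qquad\sum_{s\notin\mathcal T}\pi\lesssim2^Nx_1^{1-\beta},\qquad|\mathcal P|\lesssim2^NMx_2^2 .\tag{9}$$

### A. Accelerated dynamics

Following the idea of [4,12], we speed up the dynamics in deep states. Let $Y$ be the reversible chain with weights $\pi_\delta$ and conductances $Q(s,s')\max(x,x',x_2)^{-\beta}$. Its form satisfies $\mathcal E_\delta\le\hat{\mathcal E}\le\mathcal E$.

Physical time is recovered by weighting the time spent at $s$ by $\pi/\pi_\delta$. This reproduces the Metropolis chain until $Y$ visits $\mathcal P$. By Proposition 1, $Z_\delta:=\sum\pi_\delta\simeq2^NM^{\beta-1}$. By (4), the relaxation time of $Y$ is at most $M$.

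Cut the trajectory of $Y$ into alternating gaps and blocks, starting with a gap. Gaps have length $N^2M$. Blocks have independent exponential lengths of mean $\ell$.

Let $G$ be the inverse of the matrix of the form $\hat{\mathcal E}(f)+\ell^{-1}\sum\pi_\delta f^2$. Then $G(s,s')\pi_\delta(s')$ is the mean time spent at $s'$ in a block started from $s$, and $1/G(s,s)$ is the minimum of the form subject to $f(s)=1$. We claim that
$$G(s,s)\simeq M^{1-\beta}\qquad\text{for }x(s)\le x_2 .\tag{10}$$
The lower bound follows by taking the indicator in Lemma 4(ii) as $f$. For the upper bound, (4) gives
$$f(s)^2\le2\delta^\beta M\hat{\mathcal E}(f)+2Z_\delta^{-1}\sum\pi_\delta f^2,$$
and $\ell/Z_\delta\lesssim M^{1-\beta}$.

A stationary block spends a mean time $\ell\pi_\delta(s)/Z_\delta$ at $s$. It therefore visits such a state with probability
$$p(s)=\frac{\ell}{Z_\delta\,G(s,s)}\simeq\ell\,2^{-N}.\tag{11}$$
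Given a visit, the physical time spent at $s$ is exponential with mean $\pi(s)G(s,s)$. The same argument with $N^2M$ in place of $\ell$ shows that a stationary gap visits $s$ with probability $\lesssim M2^{-N}$.

Let $\tau_s$ be the physical time spent at $s$ in a stationary block, and define
$$\Psi(\lambda)=\sum_{s\in\mathcal T}\langle1-e^{-\lambda\tau_s/t_w}\rangle=\frac\ell{Z_\delta}\sum_{s\in\mathcal T}\frac{\lambda}{t_wx(s)^\beta+\lambda G(s,s)},\qquad m=\frac1{\Psi(1)} .$$
By Lemma 4(i) and (9)–(11), $\ell x_*\lesssim\Psi(1)\lesssim\ell x_1$. Thus $m\to\infty$ and $m\ell\lesssim1/x_*$.

### B. Negligible events

Consider the first $Am$ blocks and gaps, with $A$ fixed, and suppose first that $Y$ is stationary. By (9) and (11):

1. The set $\mathcal P$ is visited with probability $\lesssim\Lambda^{14}Mx_*$.
2. The set $\{x\le x_*/\Lambda\}$, whose size is w.h.p. $\lesssim2^Nx_*/\Lambda$, is visited with probability $\lesssim\Lambda^{-1}$.
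3. A trap is visited during a gap with probability $\lesssim mMx_1\lesssim\Lambda^{-1}$.
4. The mean physical time spent outside $\mathcal T$ is $\lesssim x_*^{-1}x_1^{1-\beta}M^{1-\beta}=\Lambda^{1-\beta}t_w$.

So, outside an event of exponentially small probability, none of the first three occurs and the time outside $\mathcal T$ is $o(t_w)$.

For the actual dynamics, start $Y$ at the physical time $t_0=1/\delta=o(t_w)$. By Proposition 1(ii), $\nu_{t_0}(x<\delta)\le C\rho\to0$. By Lemma 3 with $\beta'=\beta-1-\varepsilon$, the restriction $\nu'$ of $\nu_{t_0}$ to $\{x\ge\delta\}$ satisfies
$$\sum_s\nu'^2/\pi_\delta\lesssim1/Z_\delta .\tag{12}$$
By Cauchy–Schwarz, the exceptional event remains negligible when $Y$ starts from $\nu'$.

After each gap, the conditional law of $Y$ is within $e^{-N^2/2}$ of equilibrium. We may therefore couple the blocks with independent stationary blocks.

W.h.p., the number of pairs in $\mathcal T^2$ with $|q|>\eta$, including equal pairs, is $\lesssim2^Nx_1+4^Nx_1^2e^{-N\eta^2/2}$. By (11), the probability that two different blocks visit such a pair is
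$$\lesssim\Lambda/(2^Nx_*)+\Lambda^2e^{-N\eta^2/2}\to0.\tag{13}$$

### C. Stable law of the trapping times

Choose $\Delta$ within a factor two of $\Lambda^5x_*$, with $1/\Delta$ an integer. Let $x^c$ and $G^c$ be built from the coarse numbers $a^c$. Since $|x-x^c|\le N\Delta$, all weights and conductances of $Y$ change by factors $1+O(N\Lambda^{-2})$. Hence, as quadratic forms,
$$(1-CN\Lambda^{-2})\,G^c\le G\le(1+CN\Lambda^{-2})\,G^c .\tag{14}$$

We first show that a block rarely visits two traps. Given $a^c$, two distinct states are both traps with probability at most $2(x_1/\Delta)^2$. This probability vanishes unless both have $x^c\le2N\Delta$.

The mean number of states with $x^c\le2N\Delta$ is at most $CN2^N\Delta$. For each $s$, the sum of $G^c(s,s')$ over such states $s'$ is at most $\ell\delta^\beta$. Consequently, w.h.p.,
$$\sum_{s\ne s'\in\mathcal T}G^c(s,s')\lesssim2^N\frac{x_1^2}{\Delta}\,\ell\delta^\beta\lesssim\Lambda^{-1}2^Nx_*M^{1-\beta}.$$
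Apply (14) to the indicator of $\mathcal T$ and to the diagonal entries. With (9) and (10), this gives the same bound for $G$. The mean number $n_2$ of pairs of distinct traps visited in one block therefore satisfies
$$m\,n_2\le m\sum_{s\ne s'\in\mathcal T}p(s)\frac{G(s,s')}{G(s',s')}\lesssim\Lambda^{-1}.\tag{15}$$

We next show that
$$\Psi(\lambda)/\Psi(1)\to\lambda^\mu .\tag{16}$$
By (14), we may replace $G(s,s)$ in $\Psi$ by $G_s=G^c(s,s)$. We clip $G_s$ to a deterministic interval $M^{1-\beta}e^{\pm C\varepsilon N}$. By (10), this w.h.p. changes nothing on $\mathcal T$. Put
$$\psi_s(y)=M^{1-\beta}\Big[\frac{\lambda}{t_w|y|^\beta+\lambda G_s}-\frac{\lambda^\mu}{t_w|y|^\beta+G_s}\Big]\mathbf 1_{|y|\le x_1}.$$
Then $|\psi_s|\lesssim1$. The bracket has zero integral over $\mathbb R$, whatever the value of $G_s$. So the mean value of $\psi_s$ on $[-x_1,x_1]$ is $O(\Lambda^{-\beta})$.

Subtract this mean value and apply Lemma 5. W.h.p.,
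$$\Big|\sum_s\psi_s(X(s))\Big|\lesssim2^Nx_*\big[\Lambda^{1-\beta}+\Lambda^{-1}+(\Lambda/2^Nx_*)^{1/2}\big].$$
In the same normalization, the sum defining $\Psi(1)$ is $\gtrsim2^Nx_*$. This proves (16).

Let $\tau=\sum_{s\in\mathcal T}\tau_s$. The quantity $\langle1-e^{-\lambda\tau/t_w}\rangle$ differs from $\Psi(\lambda)$ by at most $n_2$. By (15) and (16),
$$m\,\langle1-e^{-\lambda\tau/t_w}\rangle\to\lambda^\mu .$$
The partial sums of the independent block times, divided by $t_w$, thus converge to a $\mu$-stable subordinator. In particular, $Am$ blocks cover the time $t_w+t$ with probability close to one when $A$ is large.

The probability that one jump of this subordinator covers $[1,1+u]$ is the right side of (3), by the arcsine law [13,14]. Almost surely neither endpoint lies in the closure of its range. The neglected times $o(t_w)$ therefore do not affect the limit. So (3) is the limiting probability that $t_w$ and $t_w+t$ fall in the same block.

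### D. Position at a given time

It remains to show that the system is in a trap at each observation time. Let $\|f\|^2=\sum\pi f^2$. By (12) and (4),
$$\nu'(f)^2\lesssim\bar f^2+M\mathcal E(f)/Z_\delta .$$
Sum the inequality $\bar f^2\le2f^2+2(f-\bar f)^2$ over $\{x\le x_*\}$. Lemma 4(i) and (4) give
$$2^Nx_*\bar f^2\lesssim M^{1-\beta}\big[t_w^{-1}\|f\|^2+\mathcal E(f)\big].$$
Since $Mx_*<1$, the same bound holds for $2^Nx_*\nu'(f)^2$.

For $r\ge t_w/2$, the spectral theorem and the inequality $e^{-2r\lambda}\le(1+t_w\lambda)^{-1}$ now yield
$$\|e^{rL}(\nu'/\pi)\|^2\le\sup_f\frac{\nu'(f)^2}{\|f\|^2+t_w\mathcal E(f)}\lesssim2^{-N}x_*^{\beta-1}.$$
By Cauchy–Schwarz and (9), the evolved measure gives $\mathcal T^c$ a mass $\lesssim\Lambda^{(1-\beta)/2}$.

Thus both observed states are traps with probability tending to one. If they belong to the same block, (15) shows that they are the same partition. Otherwise (13) gives $|q|\le\eta$. Since $\eta$ is arbitrary, (3) follows.

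We have also shown that $x_*/\Lambda\le x(s(t_w))\le\Lambda x_*$ with probability tending to one. Since $g$ is arbitrarily small, this gives the energy limit in (b).

### E. Relaxation time

W.h.p., $\min x\ge2^{-N}e^{-\varepsilon N}$, by a first-moment bound. Hence $\pi\lesssim(2^N/M)^\beta\pi_\delta$, and (4) gives $t_{\rm rel}\lesssim2^{\beta N}M^{1-\beta}$.

Conversely, by Lemma 4, at least two components of $\{x\le e^{-\varepsilon N}/M\}$ contain a state with $x\le2^{-N}e^{\varepsilon N}$. One of them has at most half of the total Boltzmann weight. Using its indicator as a test function gives $t_{\rm rel}\gtrsim2^{\beta N}M^{1-\beta}$.

Letting $\varepsilon\to0$ gives the rate in (c). Every Gibbs probability is at least $e^{-CN}$, so the mixing time is at most $CNt_{\rm rel}$. This completes the proof of the theorem. ∎

## VI. Discussion

### A. Comparison with earlier predictions

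The correlation formulas of [9,10] refer to randomizing $K$ spins, which flips half of them. Their $K/N$ therefore corresponds to our $2\kappa$. Equation (2) contains the known behaviors as limits.

For $\kappa\to1/2$, we have $\alpha\to1$, and (2) has the tail $(1-\mu)/u$ found in [9] for global moves.

For $\kappa\to0$ and $T<T_g/2$, we have $\alpha\sim2\kappa(1-\mu)/(1-2\mu)$, and the Beta weight concentrates at $v=1$. This gives the power law $(1+u)^{-\alpha}$ proposed in [9].

For $\kappa\to0$ and $T>T_g/2$, we have $\alpha\to2-1/\mu$. The substitution $y=(1-v)/(1+u)$ then turns (2) into an arcsine law with that index, which is known for the effective model [10,15]. The exponent close to $\mu$ suggested in [9] for this temperature range holds asymptotically only beyond the horizon.

### B. Role of the horizon

For a finite fraction of flipped spins, the horizon energy is $-NT_gH$. It replaces the estimate $-KT_g\ln N$ given in [9] for $K\ll N$. At the horizon, the slope of the energy against $\ln t$ changes from $-T_g$ to $-T$.

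Beyond the horizon, the aging function depends on neither $\kappa$ nor the position of $T$ relative to $T_g/2$. In particular, the freezing of the correlation as $\kappa\to0$ below $T_g/2$ lasts only until the horizon is reached.

The theorem keeps $\kappa$ fixed as $N\to\infty$. It does not cover general $K=o(N)$, the boundaries $\theta=H$ and $\theta=\theta_{\rm eq}$, or response functions. By (7), part (a) also holds for the signed overlap. Part (b) is proved only for its modulus.

## VII. Conclusion

With macroscopic moves, the NPP realizes both trap models in succession. It ages entropically until the time $e^{NH}$, then by activation until $e^{N\theta_{\rm eq}}$, and then it is in equilibrium. The derivation assumes no independence between energy levels. It uses instead the flat density of neighbors and the absence of bottlenecks, both proved down to the exponential scale of the horizon.

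## Appendix: Estimates on the landscape

### 1. A moment bound

Write $w(y)=\int\hat w(\xi)e^{i\xi y}d\xi$. Call a real function $w$ a *window* if $|\hat w|\le C_0$ and $\hat w$ vanishes for $|\xi|>\Omega=C_0/\delta$. Call it *oscillating* if $\hat w$ also vanishes for $|\xi|<R$. Here $C_0,R>0$ are fixed. Windows act on configurations through $X$. Fourier analysis of joint energy densities was used for the statics in [7].

Consider a rooted tree with a fixed configuration at its root. Obtain each other configuration from its parent by an independent $Q$-step. Place a window on every non-root vertex, and possibly on the root, with $n$ windows in total.

**Lemma 6.** *Suppose that at least $n/3$ windows are oscillating and lie on pairwise nonadjacent, non-root vertices of degree at most two. If $n$ is a sufficiently large constant, then for large $N$*
$${\rm E}_{\rm tree}\Big|\,\mathbb E\prod_{j=1}^nw_j(X(s^j))\Big|\le e^{-3N}.$$
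*The same holds for the kernels $Q_k$ of Proposition 1.*

*Proof.* Let $\mathbf c_i=(s_i^1,\dots,s_i^n)$ and $\zeta(y)=\min(1,2/|y|)$. The function $\zeta$ bounds the characteristic function of $a_i$. The disorder average is thus at most
$$C_0^n\int\prod_{i=1}^N\zeta(\xi\cdot\mathbf c_i)\,d\xi,\tag{17}$$
where the integral is over the product of the Fourier supports.

Let $n-d$ be the rank of $s^1,\dots,s^n$. Choose $n-d$ independent columns $\mathbf c_i$. They have a nonzero integer minor, so the corresponding $\xi\cdot\mathbf c_i$ can serve as integration variables, with Jacobian factor at most one. Each contributes $O(\ln\Omega)$. The integral of these factors alone is therefore at most $N^C\Omega^d$.

A subspace of dimension $r$ contains at most $2^r$ sign vectors [16]. Each step thus falls in the span of the earlier $s^j$ with conditional probability at most $2^n/M$. With $d_0=\lceil4/\varepsilon\rceil$, the configurations with $d\ge d_0$ contribute at most
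$$N^C\sum_{d\ge d_0}\binom nd(2^n\Omega/M)^d\le N^Ce^{-4N}.$$

For $d<d_0$, note that $Q$ is at most $N+1$ times the kernel that flips each spin independently with probability $K/N$. Under that kernel the columns are independent. Within a column, condition on all vertices except the selected oscillating ones. The remaining signs are then independent, and each takes either value with probability at least $\kappa^2/2$.

We use the Kolmogorov–Rogozin inequality [17] in the following form. Take $k$ independent variables, each with two values at distance at least $R$ and of probability at least $p$. Their sum lies in a given interval of length $l\ge R$ with probability at most $Cl/(R\sqrt{pk})$. Taking $l=2n^{1/4}$ gives ${\rm E}\,\zeta(\xi\cdot\mathbf c_i)\le C_1n^{-1/4}$, uniformly on the integration domain, with $C_1$ independent of $n$.

Now sum over the positions and values of the $n-d$ independent columns, which costs a polynomial factor. Average the other columns inside (17). The contribution of $d<d_0$ is at most
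$$N^C\,\Omega^{d_0}\,(C_1n^{-1/4})^{N-n}.$$
Since $\Omega\le2^N$, this is below $N^Ce^{-4N}$ when $n$ is large enough. ∎

Let $o$ be an oscillating window, $w\ge0$ a window, and $\mathcal F$ a deterministic set of configurations. Apply Lemma 6 to even moments, using a star, a star with legs of length two, and a path. Markov's inequality gives
$$|Q(\mathbf 1_{\mathcal F}\,o)(s)|\le e^{-cN},\qquad|Q(o\,Qw)(s)|\le e^{-cN},\qquad\|w^{1/2}QoQw^{1/2}\|_{\rm op}\le e^{-cN}.\tag{18}$$
Each of the first two bounds fails with probability at most $e^{-2N}$. This permits a union bound over $N^C4^N$ choices.

For the third bound, expand the trace of an even power as a sum over closed walks, and bound the closing factor $Q$ by one. Summing over the root costs $2^N$, so the bound holds w.h.p. The constant $c$ depends only on $\varepsilon,\kappa,C_0,R$.

### 2. Proof of Proposition 1

For any $\eta_1>0$, Selberg's construction [18] gives integrable functions $\psi_-\le\mathbf 1_{[-1,1]}\le\psi_+$, with compactly supported Fourier transforms and integrals $2\mp\eta_1$. For $\delta\le y\le N^{1/4}$, let $w=y^{-1}\psi_\pm(\cdot/y)$.

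Multiply $\hat w$ by a smooth even cutoff, equal to one on $[-R,R]$ and zero outside $[-2R,2R]$. Call the resulting function $w^<$. Then $w-w^<$ is oscillating. By (18), $Qw=Qw^<+O(e^{-cN})$ for all $s$, and for all $y$ in a geometric grid of ratio $1+\eta_1$.

The function $w^<$ has the same integral as $w$ and total variation $O(R)$. Its $L^1$ norm is bounded, and its mass outside $[-N^{1/3},N^{1/3}]$ is $o(1)$.

We now use Höglund's theorem [19]. A sum of $k=pN$ values drawn without replacement from $e_1,\dots,e_N$ has a distribution function within
$$\frac{C\sum|e_i-\bar e|^3}{\sqrt{p(1-p)}\,\big(\sum(e_i-\bar e)^2\big)^{3/2}}$$
of the Gaussian one with mean $k\bar e$ and variance $p(1-p)\sum(e_i-\bar e)^2$.

Take $e_i=-2a_is_i$. W.h.p., $\sum a_i^2-(\sum a_i)^2/N\ge cN$, so the error is $O(N^{-1/2})$ for every $s$. Under $Q$, the number of flipped spins is within $\sqrt N$ of $K$, except with probability $e^{-c\sqrt N}$.

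For $x\le A\sqrt N$, the Gaussian approximating $X(s')$ has mean $bX(s)+O(1)$ and variance $\Sigma^2(1+o(1))$. Integration by parts gives
$$Qw=\rho\,\big[2e^{-b^2x^2/2\Sigma^2}+O(\eta_1+R)+o(1)\big].$$
Letting first $R$ and then $\eta_1$ tend to zero proves (i).

For arbitrary $s$, the Gaussian density is $O(\rho)$. This proves (ii) for $y\le1$, and for $y>1$ Höglund's bound suffices by itself.

For (iii), let $\mathcal F$ be the set of neighbors satisfying the overlap condition. Domination by independent flips and Hoeffding's inequality give $Q(s,\mathcal F)\le e^{-cN}$, which settles $y>1$. For $y\le1$, use $\psi_+$ and (18), together with $|Q(\mathbf 1_{\mathcal F}w^<)|\le CQ(s,\mathcal F)$. The same proof applies to $Q_k$. ∎

### 3. Proof of Proposition 2

The idea is to replace the middle point of a two-step path near the horizon by a much higher state. Assume $\bar f=0$.

Take an even Schwartz function $\psi\ge0$, positive on $[-1,1]$, with compactly supported Fourier transform. Let $w=\delta^{-1}\psi(\cdot/\delta)$. Then $w\le C\delta^{\beta-1}\pi_\delta$. Proposition 1(ii) gives $Qw\le1$ for large $N$. For a configuration $r$, define
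$$\mathcal V(r)=\sum_{s,s'}Q(r,s)w(s)\,Q(r,s')w(s')\,[f(s)-f(s')]^2 .$$
Inserting $f(r)$ in the difference gives
$$\sum_rw\mathcal V\le4\sum_{r,s}w(r)Q(r,s)w(s)[f(r)-f(s)]^2\le C\delta^{\beta-2}\mathcal E_\delta(f).$$

*Step 1: raising the middle point.* Fix a small $\kappa'>0$. Let $k=\lceil\kappa'N\rceil$, $\delta_1=\binom Nk^{-1/2}$ and $w_1=\delta_1^{-1}\psi(\cdot/\delta_1)$.

The transforms of $w$ and $w_1$ differ by $O(\delta_1)$ on $[-2,2]$. So $w-w_1$ is the sum of an oscillating window $o$, with $R=1$, and a function bounded by $C\delta_1$. We have $\sum\mathcal V\le2\sum wf^2$, and
$$\sum_ro\,\mathcal V=2\sum_swf^2\,Q(o\,Qw)-2\,(wf)^{\mathsf T}QoQ\,(wf).$$
Hence (18) gives
$$\delta^{1-\beta}\sum_rw_1\mathcal V\le C\delta^{-1}\mathcal E_\delta(f)+C(e^{-cN}+\delta_1)\sum\pi_\delta f^2,\tag{19}$$
where $c$ does not depend on $\kappa'$.

*Step 2: local averages.* Let $Q'=Q_{K-k-1}$ and $\Theta=M/\binom N{K-k-1}\le e^{C\kappa'N}$. Let $\mathcal S=\{x\le A\sqrt N\}$, with $A$ a large constant. For small $\kappa'$, Proposition 1 gives $c\rho\le Q'w\le1$ and $Q_kw_1\ge c\rho$ on $\mathcal S$. Define there $F=Q'(wf)/Q'w$, and put
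$$\mathcal U(r_1,r_2)=\sum_{s,s'}Q'(r_1,s)w(s)\,Q'(r_2,s')w(s')\,[f(s)-f(s')]^2 .$$

Let $r_1,r_2\in\mathcal S$ differ in at most one spin. If $r$ is at distance $k$ from $r_1$, then $Q'(r_j,\cdot)\le\Theta\,Q(r,\cdot)$ for $j=1,2$. Thus $\mathcal U(r_1,r_2)\le\Theta^2\mathcal V(r)$. Average over $r$ with weight $Q_k(r_1,r)w_1(r)$, and sum over all such pairs, to obtain
$$\sum\mathcal U(r_1,r_2)\le N^C\Theta^2\sum_rw_1\mathcal V.\tag{20}$$
By Jensen's inequality,
$$[F(r_1)-F(r_2)]^2\le N^C\mathcal U(r_1,r_2),\qquad\sum_sQ'(r,s)w(s)[f(s)-F(r)]^2\le N^C\mathcal U(r,r).\tag{21}$$

*Step 3: paths in the slab.* The set $\mathcal S_0=\{x\le2\sqrt N\}$ contains at least three quarters of the configurations. Join two of its points by updating the coordinates in a uniformly random order. This is a simple form of the permutation paths of [20].

The centered partial sum of the first $j$ increments of $X$, divided by $N-j$, is a martingale. Doob's inequality, applied to each half of the path, shows that the path stays in $\mathcal S$ with probability at least $1/2$ if $A$ is large. For each order, an edge is used by at most $2^N$ pairs of endpoints.

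Cauchy–Schwarz along the paths that stay in $\mathcal S$ therefore gives a constant $f_0$ such that
$$\sum_{\mathcal S_0}(F-f_0)^2\le N^C\sum_{\text{single flips in }\mathcal S}[F(r_1)-F(r_2)]^2 .$$
If $x(s)\le\delta$, then $Q'X^2(s)\le N$, so $Q'(s,\mathcal S_0)\ge3/4$. Average the inequality
$$[f(s)-f_0]^2\le2[f(s)-F(r)]^2+2[F(r)-f_0]^2$$
over $r\in\mathcal S_0$ with weight $Q'(s,r)$, and sum over $s$ with weight $w$. Using (20) and (21), we get
$$\sum_{x\le\delta}\pi_\delta(f-f_0)^2\le N^C\Theta^2\delta^{1-\beta}\sum_rw_1\mathcal V.\tag{22}$$

*Step 4: extension to all states.* A state with $\delta<x\le2\sqrt N$ has $Q(s,x'\le\delta)\ge c\rho\delta$. Compare $f(s)$ with its values at those neighbors, multiply by $x^{-\beta}$, and sum over $s$. Proposition 1(ii) gives $Q(x^{-\beta}\mathbf 1_{x>\delta})\le C\rho\delta^{1-\beta}$, so
$$\sum_{\mathcal S_0}\pi_\delta(f-f_0)^2\le\frac C{\rho\delta}\mathcal E_\delta(f)+C\sum_{x\le\delta}\pi_\delta(f-f_0)^2 .$$

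For the remaining states we use the Lyapunov method of [21]. Let $\Xi=N+X^2$, and let $L_\delta$ be the Metropolis generator for $\pi_\delta$. It satisfies (5), so $-L_\delta\Xi/\Xi$ is at least $c$ outside $\mathcal S_0$ and at least $-1$ everywhere. Moreover,
$$\sum\pi_\delta\frac{-L_\delta\Xi}{\Xi}(f-f_0)^2=\mathcal E_\delta\big(\Xi,(f-f_0)^2/\Xi\big)\le\mathcal E_\delta(f).$$

Combining these bounds with (19) and (22), and using $\bar f=0$, gives
$$\sum\pi_\delta f^2\le N^C\Theta^2\Big[\delta^{-1}\mathcal E_\delta(f)+(e^{-cN}+\delta_1)\sum\pi_\delta f^2\Big].$$
As $\kappa'\to0$, the rate $N^{-1}\ln\Theta$ is $O(\kappa')$, while $N^{-1}\ln(1/\delta_1)$ is of order $\kappa'\ln(1/\kappa')$. For small $\kappa'$, the last term can therefore be absorbed on the left, and $N^C\Theta^2\le e^{\varepsilon N}/2$. Since $e^{\varepsilon N}/\delta=M$, this proves (4). ∎

### 4. Proof of Lemma 3

Set $\gamma=\beta'-1$, $z=1/t$, $\tilde x=\min\{\max(x,z),1\}$ and $\Phi=\tilde x^\gamma/\gamma$. Note that $\Phi$ is nondecreasing in $x$.

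For $\max(x,z)\le y\le1$, Proposition 1 shows that jumps above $y$ occur at rate $2\rho x^\beta y^{1-\beta}(1+o(1))/(\beta-1)$. Hence, for $z\le x\le1$,
$$L\Phi\le2\rho\Big[-\frac{x^{\gamma+1}-z^{\gamma+1}}{\gamma+1}+\frac{x^{\gamma+1}}{(\beta-1)(\beta-1-\gamma)}+o(x^{\gamma+1})\Big].$$
The coefficient of $x^{\gamma+1}$ is negative because $\gamma<\beta-2$. For $x<z$, the same rates give $L\Phi\le C\rho z^{\gamma+1}$. For $x>1$, only downward moves change $\Phi$. Altogether,
$$L\Phi\le-c\rho\,\tilde x^{\beta'}\mathbf 1_{x\le2\sqrt N}+C\rho z^{\beta'}.$$

The function $X^2\mathbf 1_{x>1}$ has drift at most $N^2\tilde x^{\beta}$ everywhere. By (5), its drift is at most $-cN$ when $x>2\sqrt N$. Thus $W=\Phi+N^{-3}X^2\mathbf 1_{x>1}$ satisfies
$$LW\le-cN^{-2}\tilde x^{\beta'}+Cz^{\beta'},\qquad|W|\le C\tilde x^\gamma .\tag{23}$$

If $\gamma<0$, then $|W|\le Cz^\gamma$ everywhere. If $\gamma>0$, then $W\ge0$, and Jensen's inequality gives
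$$\frac{d}{dr}\langle W\rangle\le-cN^{-2}\langle W\rangle^{1+1/\gamma}+Cz^{\gamma+1},$$
whence $\langle W(s(r))\rangle\le N^C(r^{-\gamma}+z^\gamma)$. In both cases, $|\langle W\rangle|\le N^Cz^\gamma$ on $[t/2,t]$.

Integrating (23) over this interval gives $\langle\tilde x^{\beta'}\rangle\le N^Ct^{-\beta'}$ at some time in it. Also $x^\beta\le N^\beta\tilde x^{\beta'}$.

Finally, reversibility gives
$$\langle x(s(r))^\beta\rangle=2^{-N}\sum_s\pi\,x^\beta e^{rL}x^\beta=2^N\sum_s\nu_{r/2}^2/\pi .$$
By the spectral theorem this is nonincreasing in $r$, which proves both inequalities. ∎

### 5. Proofs of Lemmas 5 and 4

*Lemma 5.* The terms with $s'=\pm s$ contribute at most $C2^N\|\bar\psi\|_2^2$. The other pairs at distance one from $s'=\pm s$ contribute at most $CN2^N\|\bar\psi\|_1^2$.

For any remaining pair, choose a coordinate $i$ where $s,s'$ agree and a coordinate $j$ where they disagree. Condition on $a^c$ and on all $a_k$ with $k\ne i,j$. Then $(X(s),X(s'))$ is uniform on a square of area $2\Delta^2$.

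Since $\int\psi_s=0$, the conditional mean of $\psi_s\psi_{s'}$ vanishes unless the boundary of this square meets $[-z,z]^2$. In that case it is at most $\|\bar\psi\|_1^2/(2\Delta^2)$ in modulus.

There is a further coordinate of each type, so the center of the square has a bounded density. The boundary event therefore has probability $O(z\Delta)$. Each such pair contributes $O(\|\bar\psi\|_1^2z/\Delta)$, as required. ∎

*Lemma 4.* Since $\#\{x\le\delta\}=\sum_sQ(s,x'\le\delta)$, Proposition 1 gives (i) for $y=\delta$. For smaller $y$, apply Lemma 5 with $\Delta=1$ to
$$\psi_s=\mathbf 1_{[-y,y]}-(y/\delta)\mathbf 1_{[-\delta,\delta]} .$$
The resulting second moment is $o((\rho2^Ny)^2)$, which proves (i).

For (ii), let $r=\lceil1/\varepsilon\rceil$. A component with more than $2^{r-1}$ elements has rank at least $r$. Grow a connected subset of it, one configuration at a time, until the rank reaches $r$.

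Each addition either raises the rank, with at most $2^rM$ choices, or stays in the current span, with at most $2^r$ choices. There are thus at most $C2^NM^{r-1}$ such subsets. The values of $X$ at $r$ independent sign vectors have joint density at most one. So each subset lies below $e^{-\varepsilon N}/M$ with probability at most $(2e^{-\varepsilon N}/M)^r$, and the union bound tends to zero.

Finally, every edge leaving a component ends above $e^{-\varepsilon N}/M$. By Proposition 1(ii), the conductance of these edges from any one vertex is at most
$$C\rho\,\delta\,(Me^{\varepsilon N})^\beta+C\rho\,\delta^{1-\beta}\lesssim M^{\beta-1}.\qquad∎$$
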